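# Invariance of the derived category of an algebra over an operad, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger and Moerdijk proved that a weak equivalence between cofibrant algebras over an admissible Σ-cofibrant operad induces a Quillen equivalence of module categories. We prove the converse for simplicial and non-negatively graded dg algebras over any commutative ring, under a mild condition on the binary operations. More precisely, we determine exactly the operads whose enveloping algebra functor preserves the connectivity of maps. The converse fails for unbounded algebras, even over an ordinary operad in characteristic zero. We also remove Σ-cofibrancy from the invariance theorem in all pointed, and the usual unpointed, monoidal model categories. In characteristic zero we determine when cofibrancy of the algebras can be dropped.

## 1. Introduction

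Let $P$ be an operad in a monoidal model category $\mathcal E$. It is *admissible* if $\mathrm{Alg}_P$ has a model structure with weak equivalences and fibrations created in $\mathcal E$. A $P$-algebra $A$ has an enveloping operad $P_A$ and an enveloping algebra $U_A=P_A(1)$. The category $\mathrm{Mod}_P(A)$ of operadic $A$-modules is the category of $U_A$-modules. The *derived category* $\mathcal D_P(A)$ is the homotopy category of modules over a cofibrant replacement of $A$. Call $f:A\to B$ a *derived equivalence* if
$$f_!:\mathrm{Mod}_P(A)\rightleftarrows \mathrm{Mod}_P(B):f^*$$
is a Quillen equivalence.

### Previous results

Berger and Moerdijk [BM, Theorem 2.6] prove that, for $P$ admissible and Σ-cofibrant, weak equivalences between cofibrant algebras are derived equivalences. Their Theorems 2.12 and 2.14 treat change of operad and of ambient category. Versions with other cofibrancy or splitting conditions on the operad are due to Hinich [Hi], Spitzweck [S] and Fresse [F]. The most recent general treatment is Carmona's [C1, 4.49–4.50]. Mandell [M, Corollary 9.8] dispenses with Σ-cofibrancy in certain standard ambient categories, using a filtration argument. Pavlov and Scholbach [PS] give general criteria for admissibility and rectification.

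Berger and Moerdijk also raise the problem of characterising derived equivalences. Their partial converse [BM, Proposition 2.10] needs an extra cofibrancy hypothesis, and assumes in addition that $f_!A\to B$ is a weak equivalence. The converse is immediate when $A$ is a natural retract of $U_A$. This happens if $P$ has a unital multiplication, and it can be deduced from a functorial Poincaré–Birkhoff–Witt (PBW) theorem, but PBW fails for many operads [K]. The Hurewicz and Whitehead theorems for Quillen homology [HH, GKR, CH] assume connectedness or nilpotence. I know of no earlier general converse.

### New results

Our monoidal model categories are closed symmetric and cofibrantly generated, with generating sets $\mathcal I,\mathcal J$. We assume that the domains of the generators are small relative to cell complexes built from the maps $X\otimes g$, with $X\in\mathcal E$ and $g\in\mathcal I\cup\mathcal J$. This holds for locally presentable categories and for compactly generated spaces. Consider the condition:

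**(S)** Either (S1) $\mathcal E$ is pointed, or (S2) a coproduct $g\sqcup g'$ is a weak equivalence if and only if $g$ and $g'$ both are.

Simplicial sets and spaces satisfy (S2). In either case *a summand of a weak equivalence is a weak equivalence*; in case (S1) this is because it is a retract.

**Theorem A (invariance).** *Let $\mathcal E$ satisfy (S), and let $P$ be any admissible operad.*

1. *For every $P$-algebra $A$, the category $\mathrm{Mod}_P(A)$ has the transferred model structure.*
2. *A weak equivalence $A\to B$ between cofibrant algebras is a derived equivalence, and all the maps $P_A(m)\to P_B(m)$ are weak equivalences.*
3. *Let $L:\mathcal E\rightleftarrows\mathcal E':R$ be a Quillen equivalence with $R$ lax symmetric monoidal, where both categories satisfy (S1) or both satisfy (S2). Let $P'$ be admissible in $\mathcal E'$, and let $P\to RP'$ be an operad map inducing a Quillen equivalence $\Phi:\mathrm{Alg}_P\rightleftarrows\mathrm{Alg}_{P'}:R$. Then for cofibrant $A$ the induced adjunction $\mathrm{Mod}_P(A)\rightleftarrows\mathrm{Mod}_{P'}(\Phi A)$ is a Quillen equivalence.*

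Taking $L=\mathrm{id}$ in (3) gives change of operad. What is new in Theorem A is its generality. There is no cofibrancy condition on $P$, and no properness, monoid axiom or condition on symmetric powers in $\mathcal E$. The only added homotopical hypothesis is (S).

For the converse, let $k$ be a commutative ring, and let $\mathcal E$ be the category $\mathrm{sMod}_k$ of simplicial modules or the category $\mathrm{Ch}_{\ge0}(k)$. Every operad in $\mathrm{sMod}_k$ is admissible, as is every dg operad when $\mathbb Q\subset k$ [Hi, PS]. Write $\pi_*$ for homotopy or homology. For a map $g$, let $\pi_*(g)$ be the homology of the mapping cone of the associated chain map, and put
$$c(g)=\inf\{j:\pi_j(g)\neq0\}\in\mathbb N\cup\{\infty\}.$$
Let $QA$ be the quotient of $A$ by the values of all operations of arity $\ne1$. For cofibrant $A$ it computes Quillen homology with trivial coefficients. Put
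$$\bar P(m)=P(m)/\big(P(m+1)\circ_1P(0)\big),\qquad \Lambda=\pi_0\bar P(1),\qquad \Gamma=\pi_0\bar P(2).$$
The ring $\Lambda$ acts on $\Gamma$ from the right through $\circ_1$. Call $P$ **nondegenerate** if $\Gamma\otimes_\Lambda M\neq0$ for every nonzero left $\Lambda$-module $M$.

**Theorem B (main theorem).** *Let $P$ be an admissible operad in $\mathrm{sMod}_k$ or $\mathrm{Ch}_{\geq0}(k)$, and let $f$ range over maps between cofibrant $P$-algebras.*

1. *One always has $c(f)=\min\{c(Uf),c(Qf)\}$.*
2. *One has $c(f)=c(Uf)$ for all $f$ if and only if $P$ is nondegenerate.*
3. *If $P$ is nondegenerate, then $f$ is a derived equivalence if and only if it is a weak equivalence. The same holds if $k$ is a field, $P(0)=0$, $P(1)=k$ and $\pi_*P(2)\ne0$.*

In the situation of (3), an arbitrary map $A\to B$ therefore induces an equivalence $\mathcal D_P(A)\simeq\mathcal D_P(B)$ exactly when it is a weak equivalence. No connectedness, nilpotence or finiteness is assumed.

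An operad is nondegenerate whenever $P(0)=0$, $\pi_0P(1)=k$ and $\pi_0P(2)$ surjects onto $k$. Examples are the associative, commutative, Lie, pre-Lie, Leibniz, permutative and Poisson operads, their nilpotent truncations, and chains on the little discs operads without constants. Operads with a homotopy unital multiplication are nondegenerate because $\Lambda=0$.

**Theorem C (sharpness).** *Let $k$ be a field of characteristic zero. In each of the following cases there is an operad $P$ in finite-dimensional vector spaces, with $P(0)=0$ and $P(1)=k$, and a derived equivalence between cofibrant dg $P$-algebras which is not a quasi-isomorphism:*

1. *$P(2)=0$, and the algebras are non-negatively graded;*
2. *$P(2)=k$, so that $P$ is nondegenerate, and the algebras may be unbounded.*

**Theorem D (non-cofibrant algebras).** *For an operad $P$ in unbounded complexes over a field of characteristic zero, the following are equivalent:*

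1. *$\mathrm{Alg}_P$ is left proper;*
2. *every quasi-isomorphism of $P$-algebras is a derived equivalence;*
3. *$U$ preserves all quasi-isomorphisms.*

*If $P$ is concentrated in degree zero, with $P(0)=0$ and $P(1)=k$, they are also equivalent to the PBW property of [K].*

The failure of (3) was used in [C2] as an obstruction to left properness. The point of Theorem D is that it is the only obstruction.

## 2. Enveloping operads

We recall some facts from [BM, §1]. The $P_A$-algebras are the $P$-algebras under $A$, and $P_A(0)=A$. If $F$ is the free $P$-algebra functor, then naturally in $A$ and $X$,
$$P_{A\sqcup F(X)}(m)=\coprod_{r\geq0}P_A(r+m)\otimes_{\Sigma_r}X^{\otimes r}.\tag{2.1}$$
When $X$ is a coproduct of $r$ copies of the monoidal unit, the $r$-th term has $P_A(r+m)$ as a natural summand. This summand corresponds to the free orbit of bijections among all self-maps of $\{1,\dots,r\}$.

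In simplicial modules or complexes, the coequaliser defining $P_A(m)$ gives a presentation. The generators are the symbols $p(a_1,\dots,a_r,-)$ with $p\in P(r+m)$ and $r\geq 0$, where the dash stands for the $m$ open inputs. They are multilinear and $\Sigma_r$-equivariant. The relations are, with Koszul signs understood,
$$p\big(q(a_1,\dots,a_s),a_{s+1},\dots,a_{s+t},-\big)=(p\circ_1q)(a_1,\dots,a_{s+t},-),\qquad s,t\geq0.\tag{2.2}$$
In particular, $\bar P$ is the enveloping operad of the zero algebra.

The functor $f^*$ preserves and reflects weak equivalences. So $f$ is a derived equivalence if and only if the unit $M\to f^*f_!M$ is a weak equivalence for every cofibrant module $M$. If the monoidal unit is cofibrant, we may take $M=U_A$. In that case *a derived equivalence $f$ induces a weak equivalence $Uf$*.

## 3. Proof of Theorem A

We exhibit each module as a summand of the algebra that it freely generates. Statements about modules then follow from statements about algebras.

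Let $\mathrm{Pair}_P$ be the category of pairs $(A,M)$, with $A$ a $P$-algebra and $M$ an $A$-module. A morphism $(A,M)\to(B,N)$ consists of an algebra map $g:A\to B$ and a module map $M\to g^*N$. Let $\mathrm{Gr}_P$ be the category of $P$-algebras in $\mathbb N$-graded objects of $\mathcal E$. We call this grading the *weight*. The operad has weight zero, and weights introduce no signs. As in [BM, Remark 1.2], there is a truncation functor
$$\tau:\mathrm{Gr}_P\to\mathrm{Pair}_P,\qquad G\mapsto(G_0,G_1).$$

**Lemma 3.1.** *The functor $\tau$ has a left adjoint $T$, and the unit $\mathrm{id}\to\tau T$ is an isomorphism. The functor*
$$S(A,M)=\coprod_{w\geq0}T(A,M)_w=A\sqcup M\sqcup\cdots$$
*from $\mathrm{Pair}_P$ to $\mathrm{Alg}_P$ is left adjoint to $B\mapsto(B,B)$.*

*Proof.* The categories $\mathrm{Gr}_P$ and $\mathrm{Pair}_P$ are cocomplete and monadic over $\mathcal E^{\mathbb N}$ and $\mathcal E^2$. So $T$ exists by the adjoint lifting theorem.

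The functor $\tau$ also has a right adjoint $(A,M)\mapsto(A,M,*,*,\dots)$, where $*$ is terminal. Indeed, for this graded object the algebra axioms in total weight $\leq1$ are the axioms for a pair, and those in higher weight are vacuous. The same applies to morphisms into it. This right adjoint is fully faithful. In an adjoint triple, one outer functor is fully faithful if and only if the other is. Hence $T$ is fully faithful, and its unit is invertible.

Finally, an algebra map $\coprod_w G_w\to B$ is the same as a graded algebra map from $G$ to the graded algebra having $B$ in every weight. The truncation of the latter is $(B,B)$. ∎

By (S), we obtain the following principle.

$(\ast)$ *If $(g,h)$ is a map of pairs and $S(g,h)$ is a weak equivalence, then $h$ is a weak equivalence.*

For fixed $A$, the functor $S(A,-):\mathrm{Mod}_P(A)\to A/\mathrm{Alg}_P$ is left adjoint to $(g:A\to B)\mapsto g^*B$. This right adjoint does not change underlying objects.

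**Proof of (1).** By the transfer theorem [Hir, Theorem 11.3.2] and our smallness assumption, it suffices to show that every relative $(U_A\otimes\mathcal J)$-cell complex $i$ is a weak equivalence. Such an $i$ lifts against all module maps that are fibrations in $\mathcal E$. By adjunction, $S(A,i)$ lifts against all fibrations of $P$-algebras. Since $P$ is admissible, $S(A,i)$ is a trivial cofibration. Now apply $(\ast)$. ∎

It follows that $S(A,-)$ is left Quillen. In particular, $A\to S(A,M)$ is a cofibration when $M$ is cofibrant.

**Proof of (2).** For $f:A\to B$ and any $A$-module $M$, comparison of universal properties gives
$$S(B,f_!M)\cong B\sqcup_A S(A,M).\tag{3.1}$$
Thus $S(f,\eta_M)$ is a pushout of $f$, where $\eta_M:M\to f^*f_!M$ is the unit.

Suppose first that $f$ is a trivial cofibration. Then so is $S(f,\eta_M)$, and $\eta_M$ is a weak equivalence by $(\ast)$. So $f$ is a derived equivalence. The map $A\sqcup F(X)\to B\sqcup F(X)$ is also a trivial cofibration, for every $X$. By (2.1) and (S), each $P_A(m)\to P_B(m)$ is a weak equivalence.

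By Brown's factorisation, any weak equivalence between cofibrant algebras has the form $qi$, where $i$ is a trivial cofibration and $q$ has a section which is a trivial cofibration. Both conclusions follow by two-out-of-three. ∎

**Proof of (3).** Put $A'=\Phi A$. Applying $R$ and restricting along $A\to RA'$ gives a functor $\mathrm{Mod}_{P'}(A')\to\mathrm{Mod}_P(A)$. It has a left adjoint $\Phi_A$ by adjoint lifting, and it is right Quillen.

We use the following criterion [Ho, Corollary 1.3.16]. A Quillen adjunction is an equivalence if and only if the right adjoint reflects weak equivalences between fibrant objects and the derived unit is a weak equivalence on cofibrant objects. The first condition is inherited from $R$, so we need only check the second.

Call a map $X\to RY$ in $\mathcal E$ *good* if $X\to RY^{\mathrm f}$ is a weak equivalence, where $Y\to Y^{\mathrm f}$ is a fibrant replacement. Since $(L,R)$ is a Quillen equivalence, this holds if and only if $LX^{\mathrm c}\to Y$ is a weak equivalence, where $X^{\mathrm c}\to X$ is a cofibrant replacement. Neither condition depends on the choice of replacement.

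Let $M$ be a cofibrant $A$-module and $M'=\Phi_AM$. We must show that $M\to RM'$ is good. The map $(A,M)\to(RA',RM')$ extends uniquely to a graded algebra map $T(A,M)\to RT(A',M')$, with $R$ applied in each weight. Summing over weights gives an algebra map
$$\theta:S(A,M)\to RS(A',M').$$
For each $P'$-algebra $B$, composition with $\theta$ is the bijection
$$\mathrm{Hom}(S(A',M'),B)\cong\mathrm{Hom}((A',M'),(B,B))\cong\mathrm{Hom}((A,M),(RB,RB))\cong\mathrm{Hom}(S(A,M),RB).$$
So $\theta$ is the unit of $\Phi\dashv R$ at the cofibrant algebra $S(A,M)$, and is therefore good.

The adjoint $LS(A,M)\to S(A',M')$ of $\theta$ in $\mathcal E'$ is the coproduct of its weight components. Write it as
$$LM\sqcup LK\to M'\sqcup K',$$
where $K$ and $K'$ collect the weights other than one. In case (S1), choose cofibrant replacements functorially. Then $LM^{\mathrm c}\to M'$ is a retract of the weak equivalence $L(M\sqcup K)^{\mathrm c}\to M'\sqcup K'$. In case (S2), the object $M^{\mathrm c}\sqcup K^{\mathrm c}$ is a cofibrant replacement of $M\sqcup K$, so $LM^{\mathrm c}\to M'$ is a summand of a weak equivalence. In both cases $M\to RM'$ is good. ∎

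## 4. Proof of Theorem B

In this section $\mathcal E$ is $\mathrm{sMod}_k$ or $\mathrm{Ch}_{\ge0}(k)$. "Below $n$" means in all simplicial or chain degrees $<n$. All tensor products and cokernels are underived. An element of $X$ of degree zero is the same as a morphism $k\to X$.

Let $J_A\subset U_A$ be spanned by the symbols $p(a_1,\dots,a_r,-)$ with $r\geq1$. By (2.2), $U_A/J_A=\bar P(1)$ for every $A$. The snake lemma therefore gives, for every algebra map $f$,
$$\operatorname{coker}(Jf)\cong\operatorname{coker}(Uf).\tag{4.1}$$
The image of the action map $J_A\otimes A\to A$ is spanned by the values of the operations of arity $\geq2$.

A $P$-algebra in which all operations of arity $\neq1$ vanish is the same as a $\bar P(1)$-module, and $Q$ is left adjoint to the inclusion of these algebras. By Theorem A(1) for the zero algebra, $\bar P(1)$-modules have the transferred model structure. So $Q$ is left Quillen. Together with Theorem A(2), this shows that *both $U$ and $Q$ preserve weak equivalences between cofibrant algebras*.

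### Two standard lemmas

**Lemma 4.1.** *Let $n\geq0$.*

1. *On objects vanishing below $n$, the functor $\pi_n$ is right exact and preserves direct sums.*
2. *If $X$ vanishes below $n$, so does $X\otimes Y$, and $\pi_n(X\otimes Y)\cong\pi_nX\otimes\pi_0Y$.*
3. *If $g$ is an isomorphism below $n$, then $c(g)\geq n$ and $\pi_n(g)\cong\pi_n(\operatorname{coker}g)$.*
4. *If an algebra map $f$ is an isomorphism below $n$, so are $f^{\otimes r}$, $Uf$, $Jf$ and $Qf$.*

*Proof.* In (1), $\pi_nX$ is the cokernel of the boundary $X_{n+1}\to X_n$. For complexes, (2) is right exactness of the tensor product. The simplicial case follows by the Eilenberg–Zilber theorem. For (3), use the exact sequence
$$\pi_{j-1}(\ker g)\to\pi_j(g)\to\pi_j(\operatorname{coker}g)\to\pi_{j-2}(\ker g),$$
whose outer terms vanish for $j\le n$. For (4), the part below $n$ of a tensor product, colimit or image depends only on the parts below $n$ of its constituents. ∎

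**Lemma 4.2.** *An algebra map $f:A\to B$ with $c(f)\geq n$ factors as a cofibration $A\to B'$ which is an isomorphism below $n$, followed by a weak equivalence $w:B'\to B$.*

*Proof.* Let $i_j$ be the generating cofibration of dimension $j$, namely $k[\partial\Delta^j]\to k[\Delta^j]$ or $S^{j-1}\to D^j$, with $i_0:0\to k$. Apply the small object argument to the maps $F(i_j)$ with $j\geq n$. These are isomorphisms below $n$. Colimits of algebras are built from tensor products and colimits in $\mathcal E$, so $A\to B'$ is an isomorphism below $n$.

For $j\geq n$, the lifting property of $w$ against $i_j$ makes every $j$-cycle in the cone of $w$ a boundary. (In the simplicial case use normalised chains.) For $j<n$, the outer terms of the exact sequence $\pi_j(f)\to\pi_j(w)\to\pi_{j-1}(A\to B')$ vanish. Hence $\pi_*(w)=0$. ∎

### The key step

**Proposition 4.3.** *Let $f:A\to B$ be an algebra map which is an isomorphism below $n$, where $n\geq0$. Put*
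$$C=\operatorname{coker}f,\qquad D=\operatorname{coker}Uf,\qquad V=\operatorname{coker}Qf.$$
*If $\pi_nD=0$, then $\pi_nC\to\pi_nV$ is an isomorphism and $\Gamma\otimes_\Lambda\pi_nV=0$.*

*Proof.* The objects $C,D,V$ vanish below $n$, and $C$ is an $A$-module. We use the same notation for elements of $A$ and their images in $B$.

*Step 1: the action $J_A\otimes C\to C$ is zero on $\pi_n$.* By Lemma 4.1(2), it suffices to consider the action of a symbol $u=p(a_1,\dots,a_r,-)$ with $r\geq1$ and with $p$ and all $a_i$ of degree zero. We exchange the roles of the first and last inputs. Define morphisms
$$B\to U_B,\quad b\mapsto p(-,a_2,\dots,a_r,b),\qquad\qquad U_B\to B,\quad v\mapsto v\cdot a_1.$$
Since all $a_i$ lie in $A$, the same formulas define compatible morphisms $A\to U_A\to A$. Passing to cokernels gives $C\to D\to C$. The composite is induced by $b\mapsto p(a_1,\dots,a_r,b)$, so it is the action of $u$. It vanishes on $\pi_n$ because $\pi_nD=0$.

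*Step 2: $\pi_nC\cong\pi_nV$.* Let $K$ be the cokernel of the composite $J_A\otimes A\to J_A\otimes B\to J_B\otimes B$. By (4.1), there is an exact sequence
$$J_A\otimes C\to K\to D\otimes B\to0.$$
We have $V=B/(f(A)+J_BB)$, since the constants of $B$ lie in $f(A)$. So the action of $J_B$ on $B$ gives a second exact sequence
$$K\to C\to V\to0.$$
All these objects vanish below $n$, so both sequences stay exact on $\pi_n$. Now $\pi_n(D\otimes B)=\pi_nD\otimes\pi_0B=0$. Hence $\pi_n(J_A\otimes C)\to\pi_nK$ is onto. By Step 1, $\pi_nK\to\pi_nC$ is zero, which proves the claim.

*Step 3: $\Gamma\otimes_\Lambda\pi_nV=0$.* Define
$$\rho:U_B\to\bar P(2)\otimes_{\bar P(1)}V$$
by sending $p(b,-)$ to $\bar p\otimes\bar b$, and sending $p(b_1,\dots,b_r,-)$ to zero for $r\neq1$. We check the relations (2.2).

- If $s=1$ and $t=0$, the relation holds because the tensor product is over $\bar P(1)$.
- If $s=1$ and $t>0$, both sides map to zero.
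- If $s\neq1$, the left side maps to zero, because $q(b_1,\dots,b_s)$ vanishes in $V$. The right side can contribute only when $s=0$ and $t=1$. In that case $p\circ_1q$ vanishes in $\bar P(2)$.

So $\rho$ is well defined. It is surjective and kills the image of $U_A$, so it factors through $D$. By Lemma 4.1(1) and (2), $\pi_nD=0$ surjects onto $\Gamma\otimes_\Lambda\pi_nV$. ∎

### Proof of B(1), and sufficiency in B(2)

Let $f$ be a map between cofibrant algebras, and put $n=c(f)$. If $n=\infty$, then $c(Uf)=c(Qf)=\infty$.

Suppose $n<\infty$. Replacing $f$ by the cofibration of Lemma 4.2 changes none of $c(f)$, $c(Uf)$, $c(Qf)$. So we may assume that $f$ is an isomorphism below $n$. Lemma 4.1 then gives $c(Uf)\geq n$, $c(Qf)\geq n$ and $\pi_nC\ne0$.

If $c(Uf)>n$, then $\pi_nD=0$, and Proposition 4.3 gives $\pi_nV\cong\pi_nC\neq0$. Hence $c(Qf)=n$, which proves (1). The proposition also gives $\Gamma\otimes_\Lambda\pi_nV=0$, so $c(Uf)>n$ is impossible when $P$ is nondegenerate. ∎

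### Necessity in B(2)

Suppose that $M\neq0$ and $\Gamma\otimes_\Lambda M=0$. Let $M[1]$ be the complex with $M$ in degree one, or the corresponding simplicial module. It is a $\bar P(1)$-module through $\bar P(1)\to\Lambda$, and hence a $P$-algebra.

Let $A$ be a cofibrant replacement of the zero algebra, and apply Lemma 4.2 to $A\to0\to M[1]$ with $n=1$. We obtain a cofibration $f:A\to B$ which is an isomorphism in degree zero, with
$$c(f)=1,\qquad\pi_0A=\pi_0B=0,\qquad\pi_1C\cong\pi_1B\cong M.$$

Put $C_r=\operatorname{coker}(f^{\otimes r})$. The presentation of $U_B$ gives a surjection
$$\bigoplus_{r\geq1}P(r+1)\otimes C_r\to D$$
of objects vanishing below $1$. For $r\geq2$, the exact sequence
$$A\otimes C_{r-1}\to C_r\to C\otimes B^{\otimes(r-1)}\to0$$
and Lemma 4.1 show that $\pi_1C_r=0$. Thus $\pi_0P(2)\otimes M\to\pi_1D$ is onto.

This map is balanced over $\pi_0P(1)$, by (2.2). It also kills $(p\circ_1q)\otimes m$ for $p\in P(3)$ and $q\in P(0)$ of degree zero. Indeed, $(p\circ_1q)(b,-)=p(q,b,-)$, so the image of this class comes from $\pi_1(P(3)\otimes C_2)=0$.

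Therefore $\pi_1D$ is a quotient of $\Gamma\otimes_\Lambda M=0$, and $c(Uf)\geq2>c(f)$. ∎

### Proof of B(3)

Weak equivalences are derived equivalences by Theorem A(2). Conversely, let $f$ be a derived equivalence. Then $c(Uf)=\infty$ by §2. If $P$ is nondegenerate, (2) gives $c(f)=\infty$.

Now let $k$ be a field, with $P(0)=0$, $P(1)=k$ and $\pi_*P(2)\neq0$. Suppose that $n=c(f)<\infty$. As before, we may assume that $f$ is an isomorphism below $n$. By Proposition 4.3, $\pi_n(f)\to\pi_nV$ is an isomorphism of nonzero vector spaces. The maps $p\otimes b\mapsto p(b,-)$ and $\rho$ give a commutative diagram
$$\begin{array}{ccccc}P(2)\otimes A&\to&U_A&\to&0\\ \downarrow&&\downarrow&&\downarrow\\ P(2)\otimes B&\to&U_B&\to&P(2)\otimes V.\end{array}$$
By the Künneth theorem, the composite map on the relative homotopy groups of the columns is
$$\pi_*P(2)\otimes\pi_*(f)\to\pi_*P(2)\otimes\pi_*V,$$
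the identity tensored with the canonical map. It is nonzero, yet it factors through $\pi_*(Uf)=0$. This is a contradiction. ∎

Theorem B also has a non-additive consequence.

**Corollary 4.4.** *Let $P$ be an operad in simplicial sets with $P(0)$ empty, $P(1)$ connected and $P(2)$ nonempty. Every derived equivalence between cofibrant $P$-algebras is an integral homology isomorphism.*

*Proof.* The functor $\mathbb Z[-]$ is strong monoidal and left Quillen. So it preserves cofibrant algebras and commutes with $U$. It also preserves all weak equivalences. The operad $\mathbb Z[P]$ is nondegenerate, since $\Lambda=\mathbb Z$ and $\Gamma$ is free and nonzero. Apply Theorem B(2). ∎

## 5. Proof of Theorem C

Over a field, a quasi-isomorphism of enveloping algebras induces a Quillen equivalence of module categories [BM, Proposition 2.7]. So it suffices to find $f$ such that $Uf$ is a quasi-isomorphism and $f$ is not.

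**Proof of (1).** Let $P(1)=P(3)=k$ with trivial actions, and let all other $P(m)$ be zero. Let $X$ be a line in degree one. Then $F(X)=X\oplus\mathrm{Sym}^3X=X$, and $U_{F(X)}=k\oplus\mathrm{Sym}^2X=k$. Take $f:0\to F(X)$. ∎

**Proof of (2).** The idea is that one-forms modulo exact forms give a functor which has nonzero homology at a resolution of an étale algebra, while its derivative there is acyclic.

*The operads.* For a non-unital commutative dg algebra $E$, put $E_+=k\oplus E$, and let $\delta:E_+\to\Omega_E$ be the universal derivation, of degree zero. Let $N(E)=\Omega_E/\delta E$, and let $W(E)$ be the unital tensor algebra on the complex $N(E)$.

Consider pairs $(E,C)$, with $C$ a left dg $W(E)$-module. The module structure is a ternary operation $\omega(a,b,z)=[a\,\delta b]\cdot z$, subject (with Koszul signs) to
$$\omega(a,b,z)=-\omega(b,a,z),\qquad\omega(a,bc,z)=\omega(ab,c,z)+\omega(ac,b,z).$$
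Identify $(E,C)$ with $E\oplus C$, equipped with its two projections. These pairs are then the algebras over an operad $O$ in vector spaces. The free $O$-algebra on $X$ is
$$\big(\mathrm{Sym}^{+}X',\ W(\mathrm{Sym}^{+}X')\otimes X''\big),$$
where $X'$ and $X''$ are copies of $X$, and a generator $x$ is $x'+x''$. So every $O(m)$ is finite-dimensional, and $O(0)=0$, $O(1)=k\times k$, $O(2)=k$.

Let $\phi:P\hookrightarrow O$ be the suboperad with $P(1)=k\cdot\mathrm{id}$ and $P(m)=O(m)$ for $m\neq1$.

*An example over $O$.* Let $E=\mathrm{Sym}^+(e',h')$, with $|e'|=0$, $|h'|=1$ and $dh'=e'^2-e'$. Then $H_*(E_+)=k[e']/(e'^2-e')$ and $H_*(E)=k$.

The $E_+$-module $\Omega_E$ has basis $\delta e',\delta h'$, with $d(\delta h')=(2e'-1)\delta e'$. Since $(2e'-1)^2=1$ in homology, $\Omega_E$ is acyclic. By Euler's formula, $\delta:E\to\Omega_E$ is injective. So $H_*N(E)$ is one-dimensional, spanned by a cycle $u$ of degree one. Writing $W=W(E)$, we get $H_*W=k[u]$.

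We claim that, naturally in the $W$-module $C$, there is an isomorphism of complexes
$$U^O_{(E,C)}\cong E_+\oplus W\oplus(W\otimes\Omega_E\otimes C).\tag{5.1}$$
By (2.1), the left side is the part linear in $x$ of the algebra obtained by freely adjoining a cycle $x$ of degree zero. That algebra is
$$\big(\tilde E,\ (W(\tilde E)\otimes_WC)\oplus W(\tilde E)x''\big),\qquad\text{where }\tilde E_+=E_+[x'].$$
The part of $N(\tilde E)$ linear in $x'$ is
$$(\Omega_E\,x'\oplus E_+\,\delta x')/\delta(E_+x')\cong\Omega_E.$$
So the linear part of $W(\tilde E)$ is $W\otimes\Omega_E\otimes W$, and (5.1) follows.

Since $\Omega_E$ is acyclic, the map $g:(E,0)\to(E,C)$ induces a quasi-isomorphism on $U^O$ for every $C$. Take for $C$ the semifree $W$-module on generators $y_i''$ of degree $-i$ and $z_i''$ of degree $1-i$, for $i\geq0$, with
$$dy_i''=0,\qquad dz_i''=y_i''-u\,y_{i+1}''.$$
This is the mapping telescope of multiplication by $u$. So $H_*C\cong k[u^{\pm1}]\neq0$, and $g$ is not a quasi-isomorphism.

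*Passing to $P$.* Let $A$ be the semifree $P$-algebra on $e,h$ of degrees $0,1$, with $de=0$ and $dh=e^2-e$. Obtain $B$ by adjoining cycles $y_i$ of degree $-i$, and then generators $z_i$ with
$$dz_i=y_i-u\,y''_{i+1}.$$
To interpret this formula, embed the free $P$-algebra in the free $O$-algebra on the same generators. There $u\,y''_{i+1}$ is a cycle, and it is a sum of operations of arity $\geq3$ applied to $e,h,y_{i+1}$. It therefore lies in the free $P$-algebra. Both $A$ and $B$ are cell algebras, hence cofibrant. Let $f:A\to B$ be the inclusion.

Splitting each generator into its two components gives a commutative square
$$\begin{array}{ccc}(E,0)&\xrightarrow{\ g\ }&(E,C)\\ \downarrow&&\downarrow\\ \phi_!A&\xrightarrow{\ \phi_!f\ }&\phi_!B.\end{array}$$
The left map freely adjoins the acyclic pair $dh''=-e''$. The right map freely adjoins this pair and the acyclic pairs $dz_i'=y_i'$. So both vertical maps are trivial cofibrations. By the proof of Theorem A(2), they induce quasi-isomorphisms on $U^O$.

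It follows that $U^O(\phi_!f)$ is a quasi-isomorphism and $\phi_!f$ is not. Since $\phi_!$ is left Quillen, $f$ is not a quasi-isomorphism.

Finally, let $G$ be a semifree $P$-algebra on generators $X$. The map $U^P_G\to U^O_{\phi_!G}$ is, on underlying graded spaces, the inclusion
$$\bigoplus_rP(r+1)\otimes_{\Sigma_r}X^{\otimes r}\subset\bigoplus_rO(r+1)\otimes_{\Sigma_r}X^{\otimes r}.$$
Its cokernel is $O(1)/P(1)$, naturally in $G$. By the five lemma, $U^Pf$ is a quasi-isomorphism. ∎

## 6. Proof of Theorem D

**(1)⇒(2).** Let $f:A\to B$ be a weak equivalence and $M$ a cofibrant $A$-module. By (3.1), $S(f,\eta_M)$ is the pushout of $f$ along the cofibration $A\to S(A,M)$. It is a weak equivalence by left properness, and so is $\eta_M$ by $(\ast)$. This implication holds in the full generality of Theorem A.

**(2)⇒(3).** This was noted in §2.

**(3)⇒(1).** Let $f:A\to B$ be a quasi-isomorphism. We first show by induction that every $P_A(m)\to P_B(m)$ is a quasi-isomorphism. For $m=0$ this map is $f$. Assume the claim for all $m\leq n$.

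Grade $G_A=A\sqcup F(k^n)$ by giving the new generators weight one, and let $G_A^{\leq n}$ be its quotient by the ideal of elements of weight $>n$. By (2.1), the inductive hypothesis and exactness of coinvariants, $G_A^{\leq n}\to G_B^{\leq n}$ is a quasi-isomorphism. By (3), it induces a quasi-isomorphism of enveloping algebras, and hence of their weight $n$ parts.

The generators and relations (2.2) of weight $n$ involve only elements of weight $\leq n$. So the enveloping algebras of $G_A^{\leq n}$ and $G_A$ have the same weight $n$ part. By (2.1), this part is
$$P_A(n+1)\otimes_{\Sigma_n}(k^n)^{\otimes n},$$
which has $P_A(n+1)$ as a natural summand. This completes the induction.

Now attach a cell $x$ to $A$, with $dx$ a cycle of $A$. The resulting algebra $A\langle x\rangle$ has an exhaustive increasing filtration by the number of occurrences of $x$. The graded pieces are $P_A(m)\otimes_{\Sigma_m}(kx)^{\otimes m}$ for $m\geq0$. So the pushout $A\langle x\rangle\to B\langle x\rangle$ of $f$ is a quasi-isomorphism. By transfinite induction, exactness of filtered colimits and passage to retracts, the same holds for the pushout of $f$ along any cofibration.

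**The PBW property.** Let $P$ be concentrated in degree zero, with $P(0)=0$ and $P(1)=k$. Then $U_A=\partial P\circ_PA$, where $\partial P$ is the right $P$-module with $\partial P(r)=P(r+1)$. By [K, Theorem 2.4], the PBW property holds if and only if $\partial P$ is a free right $P$-module; see also [DT].

If $\partial P\cong Y\circ P$, then $U_A\cong Y(A)$ is a Schur functor of the complex $A$, so (3) holds.

Conversely, assume (3). For a right module $N$, let $N^{\mathrm{ind}}$ be its quotient by the action of the operations of arity $\geq2$. Put $Y=(\partial P)^{\mathrm{ind}}$. An equivariant section $Y\to\partial P$ gives a map $Y\circ P\to\partial P$, which is surjective by induction on arity. Let $K$ be its kernel.

Let $V$ be a vector space with the trivial algebra structure, and let $A\to V$ be a non-negatively graded semifree resolution. The functor $N\mapsto N\circ_PA$ is exact, and $H_0(N\circ_PA)=N^{\mathrm{ind}}(V)$. We therefore have an exact sequence
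$$H_1(U_A)\to K^{\mathrm{ind}}(V)\to Y(V)\xrightarrow{\ \cong\ }Y(V).$$
By (3), $H_1(U_A)=H_1(U_V)=0$. So $K^{\mathrm{ind}}(V)=0$ for all $V$, and hence $K^{\mathrm{ind}}=0$. The lowest nonzero arity of $K$ would survive in $K^{\mathrm{ind}}$, so $K=0$ and $\partial P$ is free. ∎

For example, the PBW computations in [K] now show that dg pre-Lie algebras and dg Zinbiel algebras form left proper model categories, while dg permutative algebras and dg Leibniz algebras do not.
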